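\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Almost complete isometries between preduals]
{Almost complete isometries between the preduals of arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
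Let $\M$ and $\N$ be von Neumann algebras, and let $T\colon\M_*\to\N_*$ be an injective complete contraction with $\Vert T^{-1}\Vert_{\cb}\le(1-\delta)^{-1}$, where $\delta$ is below a universal threshold. Then, for a universal constant $C$:
(i) the range of $T$ is complemented by a projection of completely bounded norm at most $1+C\delta^{1/32}$;
(ii) $T$ is within completely bounded distance $C\delta^{1/64}$ of a complete isometry from $\M_*$ into the predual of an amplification of $\N$.
This removes the injectivity of $\M$ from Ozawa's operator space version of Dor's theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\M$ and $\N$ be von Neumann algebras, and give their preduals the standard operator space structure. For $0<\delta<1$, we call an injective linear map $T\colon\M_*\to\N_*$ a $\delta$-embedding if
\[
\Vert T\Vert_{\cb}\le 1,\qquad
\Vert T^{-1}\colon T(\M_*)\to\M_*\Vert_{\cb}\le(1-\delta)^{-1}.
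\]
The limiting case $\delta=0$ is well understood. An isometric copy of $\M_*$ in $\N_*$ is contractively complemented \cite{K}, and the complete isometries are built from $*$-homomorphisms and normal conditional expectations (see \cite{NO,JRS}). It is natural to ask whether this structure survives when $\delta$ is small.

In the commutative case it does. Dor \cite{D} proved that an almost isometric copy of an $L^1$-space in another is almost contractively complemented, and Alspach \cite{Al} proved that an almost isometric embedding is close to an isometric one. Arazy \cite{Ar} treated embeddings of $\ell^1$ into the predual of a von Neumann algebra. Ozawa \cite{O} then obtained the operator space version of Dor's theorem: if $\M$ is \emph{injective}, then an almost completely isometric copy of $\M_*$ in $\N_*$ is almost completely contractively complemented. Surjective maps are covered by the Amir--Cambern theorem of Ricard and Roydor \cite{RR}, which needs no injectivity. As far as we know, it has remained open whether Ozawa's theorem holds for non-injective $\M$, such as a free group factor or a full factor of type III. One-sided perturbation problems can behave worse than two-sided ones; for instance, near inclusions of von Neumann algebras need not be implemented by unitaries close to the identity \cite{OAI}.

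Our purpose is to settle this question, and to obtain the counterpart of Alspach's theorem along with it. We find universal constants $\delta_0,C>0$ such that, for all von Neumann algebras $\M$ and $\N$, each $\delta$-embedding $T\colon\M_*\to\N_*$ with $\delta\le\delta_0$ has the following properties:
\begin{enumerate}
\item[(i)] $T$ has a left inverse $L\colon\N_*\to\M_*$ with $\Vert L\Vert_{\cb}\le 1+C\delta^{1/32}$;
\item[(ii)] there exist a Hilbert space $\Hi$, a vector state $\omega_0$ on $B(\Hi)$, and a complete isometry $U\colon\M_*\to(\N\vt B(\Hi))_*$ with
\[
\Vert U-T(\cdot)\otimes\omega_0\Vert_{\cb}\le C\delta^{1/64}.
\]
\end{enumerate}
We have made no attempt to optimize the exponents. The matrix norms are used in an essential way, and we claim nothing for maps that are merely almost isometric, or for $L^p$-spaces with $p>1$.

The adjoint of $T$ allows us to lift each contraction of $\M$ to $\N$, and the difficulty is to do so linearly. In place of finite-dimensional approximations, we use the finite families $(\xi_j)$ in $L^2(\M)$ for which $\sum\xi_j^*\xi_j=\sum\xi_j\xi_j^*$ is a given state. They form a semigroup that acts by contractions on each Hilbert bimodule. In Section~\ref{s1} we combine this action with the theorem of Haagerup and Musat \cite{HM} to estimate how far a state-preserving completely positive map is from the identity.

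In Section~\ref{s2} we show that $T^*$, after multiplication by an element of $\N$, is close to a unital completely positive map. The argument is an extremal one, and it works in the same way for algebras of all types.

Section~\ref{s3} contains the distance estimates. We first invert the completely positive map approximately by means of its Petz duals, then we perturb it to a conditional expectation, and finally we deduce (i) and (ii). We also obtain an approximate recovery theorem, in the completely bounded norm, for channels between arbitrary von Neumann algebras.

Throughout, $C$ stands for a universal constant that may change from line to line, and ucp means unital completely positive. A linear map and its entrywise action on rectangular matrices are denoted by the same symbol. We use the Haagerup spaces $L^1(\M)=\M_*$ and $L^2(\M)$, with $\langle\xi,\eta\rangle=\Tr(\eta^*\xi)$ (see \cite{PX}), and we regard $\M$ as acting on $L^2(\M)$ from the left. For unit vectors $\xi,\xi'$ in the Hilbert space $M_n(L^2(\M))=L^2(M_n(\M))$, we define a normal state on $\M$ by
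\[
\varphi_{\xi,\xi'}=\frac14\sum_{a,b}
\bigl(\xi_{ab}^*\xi_{ab}+\xi_{ab}\xi_{ab}^*+\xi_{ab}'^*\xi'_{ab}+\xi'_{ab}\xi_{ab}'^*\bigr).
\]
If $p$ is its support, then all the entries of $\xi$ and $\xi'$ lie in $pL^2(\M)p=L^2(p\M p)$.

\section{Analysing bimodules through balanced families}\label{s1}

In a finite von Neumann algebra, a vector that almost commutes with all the unitaries is close to a central vector, as one sees by taking the element of minimal norm in a convex hull (see \cite{Ch}). Christensen and Sinclair \cite{CS} averaged over rows and columns to construct module maps without using a trace. This section develops an averaging procedure of that kind which is adapted to a state.

Let $\varphi$ be a faithful normal state on $\M$, with modular operator $\Delta$ and modular group $\sigma_t(x)=\varphi^{it}x\varphi^{-it}$, and set
\[
s_\varphi(x,y)=\Tr(\varphi^{1/2}x\varphi^{1/2}y)\quad(x,y\in\M).
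\]
We need two standard facts (see \cite[Chapters VIII and IX]{T2}). First, if $\xi\in L^2(\M)$ and $\xi^*\xi\le\varphi$, then $\xi=w\varphi^{1/2}$ for a unique contraction $w\in\M$. Second, if $w\varphi^{1/2}=\varphi^{1/2}m$ with $w,m\in\M$, then $t\mapsto\sigma_t(w)$ extends to a bounded function on the strip $0\le\im z\le 1/2$ which is analytic in the interior and satisfies $\sigma_{i/2}(w)=m$. This extension is $\sigma$-strong* continuous, because $\sigma_z(w)\varphi^{1/2}=\Delta^{iz}w\varphi^{1/2}$ and $\sigma_z(w)^*\varphi^{1/2}=\Delta^{i\bar z}w^*\varphi^{1/2}$ are norm continuous.

We say that a finite family $(\xi_j)$ in $L^2(\M)$ is \emph{balanced} if
\[
\sum_j\xi_j^*\xi_j=\sum_j\xi_j\xi_j^*=\varphi.
\]
Equivalently, there are $w_j,m_j\in\M$ with
\begin{equation}\label{bal}
\xi_j=w_j\varphi^{1/2}=\varphi^{1/2}m_j,\qquad
\sum_jw_j^*w_j=\sum_jm_jm_j^*=1,
\end{equation}
and we also denote the family by $(w_j,m_j)$. If $(w'_k,m'_k)$ is another balanced family, then so is the product $(w_jw'_k,m_jm'_k)$. If $x\in\M$ is entire for $\sigma$ and $\xi=x\varphi^{1/2}$, then, for small $t>0$, the family
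\[
t\xi,\quad t\xi^*,\quad(\varphi-t^2\xi^*\xi-t^2\xi\xi^*)^{1/2}
\]
is balanced. Thus each entire element is a multiple of some $w_j$.

A Hilbert $\M$-bimodule is a Hilbert space with commuting normal unital left and right actions of $\M$. On such a space, a balanced family defines the operator $P\eta=\sum_jw_j^*\eta m_j$. Since $\sum\Vert w_j\eta\Vert^2=\sum\Vert\eta m_j\Vert^2=\Vert\eta\Vert^2$, this operator is a contraction, and
\begin{equation}\label{energy}
\sum_j\Vert w_j\eta-\eta m_j\Vert^2=2\Vert\eta\Vert^2-2\re\langle P\eta,\eta\rangle.
\end{equation}

We will also use the following result \cite[Theorem~1.1 and Lemma~3.1]{HM}, in which the splitting goes back to \cite{PS,X}. Let $u\colon\mathcal{A}\times\mathcal{B}\to\mathbb{C}$ be a bilinear form on $C^*$-algebras, and suppose that
\[
\Bigl\Vert\sum_{i,j,k,l}u(a_{ij},b_{kl})\,e_{ij}\otimes e_{kl}\Bigr\Vert\le c
\]
for all $n$ and all contractions $[a_{ij}]\in M_n(\mathcal{A})$ and $[b_{kl}]\in M_n(\mathcal{B})$. Then there exist states $f_1,f_2$ on $\mathcal{A}$, states $g_1,g_2$ on $\mathcal{B}$, and bilinear forms $u_1,u_2$ such that $u=u_1+u_2$ and
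\begin{equation}\label{hm}
\begin{split}
\vert u_1(a,b)\vert&\le c\,f_1(aa^*)^{1/2}g_1(b^*b)^{1/2},\\
\vert u_2(a,b)\vert&\le c\,f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}.
\end{split}
\end{equation}

\begin{theorem}\label{t11}
Let $\varphi$ be a faithful normal state on a von Neumann algebra $\M$, let $\Phi\colon\M\to\M$ be a normal ucp map with $\varphi\circ\Phi=\varphi$, and let $0<\varepsilon\le1$. Suppose that
\begin{equation}\label{hyp}
\vert s_{\varrho\otimes\varphi}(X-\Phi(X),Y)\vert\le\varepsilon
\end{equation}
for each $n$, each faithful state $\varrho$ on $M_n$, and all contractions $X,Y\in M_n(\M)$. Then
\[
\vert\langle(\Phi(X)-X)\xi,\xi'\rangle\vert\le28\,\varepsilon^{1/4}
\]
for each $n$, each contraction $X\in M_n(\M)$, and all unit vectors $\xi,\xi'\in M_n(L^2(\M))$ with $\varphi_{\xi,\xi'}=\varphi$.
\end{theorem}

\begin{proof}
Set $D(x,y)=s_\varphi(x-\Phi(x),y)$. The Cauchy--Schwarz inequality and the Schwarz inequality for $\Phi$ give
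\begin{equation}\label{triv}
\vert D(x,y)\vert\le2\min\bigl\{\varphi(xx^*)^{1/2}\varphi(yy^*)^{1/2},\
\varphi(x^*x)^{1/2}\varphi(y^*y)^{1/2}\bigr\}.
\end{equation}

We first check that \eqref{hm} applies to $D$, as a form on $\M\times\M^{\mathrm{op}}$, with $c=2\varepsilon$. A contraction in $M_n(\M^{\mathrm{op}})$ is the transpose of a contraction in $M_n(\M)$. By taking Schmidt decompositions of two unit vectors of $\mathbb{C}^n\otimes\mathbb{C}^n$, and absorbing scalar unitaries into the matrices, we are reduced to showing that
\[
\Bigl\vert\sum_{i,j}a_ib_jD(X_{ij},Y_{ji})\Bigr\vert\le2\varepsilon
\]
for contractions $X,Y\in M_n(\M)$ and numbers $a_i,b_j>0$ with $\sum a_i^2=\sum b_j^2=1$. This is \eqref{hyp} for $e_{12}\otimes X$, $e_{21}\otimes Y$, and the state on $M_{2n}$ with density $\frac12\diag(a_1^2,\ldots,a_n^2,b_1^2,\ldots,b_n^2)$. Hence $D=D_1+D_2$, where, for suitable states on $\M$,
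\begin{equation}\label{split}
\begin{split}
\vert D_1(x,y)\vert&\le2\varepsilon\,f_1(xx^*)^{1/2}g_1(yy^*)^{1/2},\\
\vert D_2(x,y)\vert&\le2\varepsilon\,f_2(x^*x)^{1/2}g_2(y^*y)^{1/2}.
\end{split}
\end{equation}

Let $(w_j,m_j)$ be a balanced family, and set $x_j=\sigma_{i/4}(w_j)$ and $\theta=6\varepsilon^{1/2}$. We claim that
\begin{equation}\label{mid}
\Bigl\vert\sum_jD(x_j^*,x_j)\Bigr\vert\le\theta.
\end{equation}
For $r>0$ and $y\in\M$, write $y^{r}=(r/\pi)^{1/2}\int e^{-rt^2}\sigma_t(y)\,dt$. Then $w_j^r$ is entire, $\sigma_{i/4}(w_j^r)=x_j^r$, $\sigma_{i/2}(w_j^r)=m_j^r$, and, by convexity, $\sum(w_j^r)^*w_j^r\le1$ and $\sum m_j^r(m_j^r)^*\le1$. The entire functions
\[
\beta_k(z)=\sum_jD_k\bigl(\sigma_z((w_j^r)^*),\sigma_{z+i/2}(w_j^r)\bigr)\quad(k=1,2)
\]
are bounded on the strip $\Sigma=\{z:-1/2\le\im z\le0\}$. For real $t$, the arguments of $D_k$ are $(\sigma_t(w_j^r)^*,\sigma_t(m_j^r))$ at $z=t$, and they are $(\sigma_t(m_j^r)^*,\sigma_t(w_j^r))$ at $z=t-i/2$. By \eqref{triv} and \eqref{split}, we have $\vert\beta_1+\beta_2\vert\le2$ on both boundary lines, $\vert\beta_1\vert\le2\varepsilon$ on the upper line, and $\vert\beta_2\vert\le2\varepsilon$ on the lower line. So each $\beta_k$ is bounded by $2\varepsilon$ on one line and by $4$ on the other. The three lines theorem yields
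\[
\Bigl\vert\sum_jD((x_j^r)^*,x_j^r)\Bigr\vert
=\vert(\beta_1+\beta_2)(-i/4)\vert\le2(8\varepsilon)^{1/2}\le\theta.
\]
Since $x_j^r\to x_j$ in the $\sigma$-strong* topology as $r\to\infty$, \eqref{triv} now gives \eqref{mid}.

Let $\K$ be the Hilbert $\M$-bimodule obtained from $\M\otimes L^2(\M)$ with the inner product $\langle x\otimes\eta,x'\otimes\eta'\rangle=\langle\Phi(x'^*x)\eta,\eta'\rangle$, and set $\zeta=1\otimes\varphi^{1/2}$. Thus
\begin{equation}\label{coef}
\langle x\zeta y,\zeta y'\rangle=\langle\Phi(x)\varphi^{1/2}y,\varphi^{1/2}y'\rangle,
\qquad\langle x\zeta,\zeta\rangle=\varphi(x).
\end{equation}
Our next goal is to show that each balanced family satisfies
\begin{equation}\label{almost}
\Bigl(\sum_j\Vert w_j\zeta-\zeta m_j\Vert^2\Bigr)^{1/2}\le2(2\theta)^{1/2}.
\end{equation}
For $z\in\Sigma$, define an operator on $\K$ by
\[
Q(z)\eta=\sum_j\sigma_z(w_j^*)\,\eta\,\sigma_{z+i/2}(w_j).
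\]
The matrix coefficients of $Q(z)$ are bounded and continuous on $\Sigma$ and analytic in its interior. For real $t$, we have
\begin{align*}
\langle Q(t)\eta,\eta'\rangle&=\sum_j\langle\eta\sigma_t(m_j),\sigma_t(w_j)\eta'\rangle,\\
\langle Q(t-i/2)\eta,\eta'\rangle&=\sum_j\langle\sigma_t(m_j)^*\eta,\eta'\sigma_t(w_j)^*\rangle.
\end{align*}
By \eqref{bal}, $Q(z)$ is a contraction on the boundary of $\Sigma$, and hence on the whole of $\Sigma$. Note that $Q(0)=P$ and that $Q=Q(-i/4)$ is given by $Q\eta=\sum x_j^*\eta x_j$. Since $\varphi^{1/4}x_j\varphi^{1/4}=\xi_j$, we have $\sum s_\varphi(x_j^*,x_j)=\sum\Vert\xi_j\Vert^2=1$, and so \eqref{coef} and \eqref{mid} give
\[
\re\langle Q\zeta,\zeta\rangle=1-\re\sum_jD(x_j^*,x_j)\ge1-\theta.
\]
The power $Q^k$ is the operator obtained in the same way from the $k$-fold product of the family. Hence $\re\langle Q^k\zeta,\zeta\rangle\ge1-\theta$ for \emph{every} $k$. By the mean ergodic theorem, the Ces\`aro means of $(Q^k\zeta)$ converge to a vector $\zeta'$ with $Q\zeta'=\zeta'$, $\Vert\zeta'\Vert\le1$, and $\Vert\zeta-\zeta'\Vert^2\le2\theta$. The function $\langle Q(z)\zeta',\zeta'\rangle$ attains its maximum modulus at the interior point $-i/4$, so it is constant. Thus $\langle P\zeta',\zeta'\rangle=\Vert\zeta'\Vert^2$, and \eqref{energy} shows that $w_j\zeta'=\zeta'm_j$ for each $j$. The left side of \eqref{almost} is therefore at most $2\Vert\zeta-\zeta'\Vert$, which proves \eqref{almost}.

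Finally, take $X,\xi,\xi'$ as in the statement. The vectors $\frac12\xi_{ab}$, $\frac12\xi_{ab}^*$, $\frac12\xi'_{ab}$, $\frac12\xi_{ab}'^*$ form a balanced family. Write $\xi=w\varphi^{1/2}=\varphi^{1/2}m$ and $\xi'=w'\varphi^{1/2}=\varphi^{1/2}m'$, with $w,m,w',m'\in M_n(\M)$. Then $w\zeta$, $\zeta m$, $w'\zeta$, and $\zeta m'$ are unit vectors of $M_n(\K)$, and \eqref{almost} gives
\[
\Vert w\zeta-\zeta m\Vert,\ \Vert w'\zeta-\zeta m'\Vert\le4(2\theta)^{1/2}.
\]
By \eqref{coef}, $\langle X\zeta m,\zeta m'\rangle=\langle\Phi(X)\xi,\xi'\rangle$ and $\langle Xw\zeta,w'\zeta\rangle=\langle X\xi,\xi'\rangle$. These two numbers differ by at most $8(2\theta)^{1/2}\le28\varepsilon^{1/4}$.
\end{proof}

\section{Liftings and complete positivity}\label{s2}

\subsection{From estimates at a state to uniform estimates}

Our constructions depend on the choice of a state. The following minimax argument removes that dependence.

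\begin{proposition}\label{minimax}
Let $\mathcal{A}$, $\mathcal{B}$, and $\M$ be von Neumann algebras, let $\Gamma\colon\mathcal{B}\to\M$ be a normal ucp map, let $\Theta\colon\mathcal{A}\to\M$ be a normal completely bounded map, and let $\varepsilon>0$. Suppose that, for each $n$, each contraction $X\in M_n(\mathcal{A})$, and all unit vectors $\xi,\xi'\in M_n(L^2(\M))$, there is a completely positive contraction $\Psi\colon\mathcal{A}\to\mathcal{B}$ with
\[
\re\langle(\Gamma\Psi-\Theta)(X)\xi,\xi'\rangle\le\varepsilon.
\]
Then there is a normal ucp map $\Psi\colon\mathcal{A}\to\mathcal{B}$ with
\[
\Vert\Gamma\Psi-\Theta\Vert_{\cb}\le2\varepsilon+\Vert1-\Theta(1)\Vert.
\]
\end{proposition}

\begin{proof}
The completely positive contractions from $\mathcal{A}$ to $\mathcal{B}$ form a convex set that is compact in the point-weak* topology. The functions $\Psi\mapsto\re\langle(\Gamma\Psi-\Theta)(X)\xi,\xi'\rangle$ are continuous and affine on it. They also form a convex set, as we see by considering $\bigoplus X_i$, $\bigoplus t_i^{1/2}\xi_i$, and $\bigoplus t_i^{1/2}\xi_i'$. The minimax theorem gives a single $\Psi_1$ at which all these functions are at most $\varepsilon$; that is, $\Vert\Gamma\Psi_1-\Theta\Vert_{\cb}\le\varepsilon$.

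Let $\Psi_2$ be the normal part of $\Psi_1$ (see \cite[Section III.2]{T1}), which is again a completely positive contraction. For $f\in M_n(\M)_*$, the functional $f\circ(\Gamma\Psi_2-\Theta)$ is the normal part of $f\circ(\Gamma\Psi_1-\Theta)$. Hence $\Vert\Gamma\Psi_2-\Theta\Vert_{\cb}\le\varepsilon$. Now take a normal state $\omega$ on $\mathcal{A}$, and set $\Psi=\Psi_2+\omega(\cdot)(1-\Psi_2(1))$. The error increases by at most $\Vert1-\Gamma\Psi_2(1)\Vert\le\varepsilon+\Vert1-\Theta(1)\Vert$.
\end{proof}

\subsection{The adjoint of a $\delta$-embedding}

Let $T\colon\M_*\to\N_*$ be a $\delta$-embedding with $\delta\le1/2$, and set
\[
E=T^*\colon\N\to\M,\qquad\gamma=(2\delta)^{1/2}.
\]
By \cite[Theorem~8.4]{P}, there are a unital representation $\nu\colon\N\to B(\K)$ and contractions $V,S\colon L^2(\M)\to\K$ with $E=V^*\nu(\cdot)S$. We may take $V$ and $S$ to be isometries, by adding two further summands to $\nu$ and sending the defect operators of $V$ and $S$ into different ones.

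Since $M_n(\M)=CB(\M_*,M_n)$, the Arveson--Wittstock extension theorem \cite[Theorem~8.2]{P} gives, for each unitary $u\in M_n(\M)$, a contraction $Y\in M_n(\N)$ with $E(Y)=(1-\delta)u$. For a unit vector $\eta$, we have
\[
\langle\nu(Y)S\eta,Vu\eta\rangle=\langle\nu(Y)^*V\eta,Su^*\eta\rangle=1-\delta,
\]
so that $\Vert\nu(Y)S-Vu\Vert\le\gamma$ and $\Vert\nu(Y)^*V-Su^*\Vert\le\gamma$. Each contraction $X\in M_{k,l}(\M)$ is a corner of the unitary
\begin{equation}\label{halmos}
\begin{pmatrix}X&(1-XX^*)^{1/2}\\(1-X^*X)^{1/2}&-X^*\end{pmatrix}.
\end{equation}
On passing to corners, we obtain a contraction $Y\in M_{k,l}(\N)$ with
\begin{equation}\label{lift0}
\Vert\nu(Y)S-VX\Vert\le\gamma,\qquad\Vert\nu(Y)^*V-SX^*\Vert\le\gamma.
\end{equation}

Fix a contraction $e\in\N$ with $E(e)=(1-\delta)1$, and define
\[
E_0(b)=E(eb),\qquad F(b)=S^*\nu(b)S\qquad(b\in\N).
\]
The map $E_0$ takes values in $\M$ but need not be positive. The map $F$ is ucp but takes values only in $B(L^2(\M))$.

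\begin{proposition}\label{lifts}
With the above notation, the following assertions hold.
\begin{enumerate}
\item[(i)] $\Vert E_0-F\Vert_{\cb}\le\gamma$, $\Vert E-F(e^*\,\cdot)\Vert_{\cb}\le\gamma$, and $\Vert F(1-e^*e)\Vert\le\gamma^2$.
\item[(ii)] For each contraction $X\in M_{k,l}(\M)$, there is a contraction $Z\in M_{k,l}(\N)$ with
\begin{equation}\label{lift}
\Vert\nu(Z)S-SX\Vert\le2\gamma,\qquad\Vert\nu(Z)^*S-SX^*\Vert\le2\gamma.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $u=1$ above, we have $\Vert\nu(e)^*V-S\Vert\le\gamma$ and $\Vert\nu(e)S-V\Vert\le\gamma$. These give the first two estimates in (i). The third holds because $\Vert\nu(e)S\eta\Vert\ge(1-\delta)\Vert\eta\Vert$ for each $\eta$. For (ii), take $Y$ as in \eqref{lift0} and set $Z=e^*Y$.
\end{proof}

A functional that attains its norm at the identity is positive. We apply an approximate form of this fact at a state where $T$ is almost as large as possible.

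\begin{theorem}\label{pos}
Let $T\colon\M_*\to\N_*$ be a $\delta$-embedding with $\delta\le1/2$, and let $E_0$ be as above. Then there is a normal ucp map $G\colon\N\to\M$ with
\[
\Vert G-E_0\Vert_{\cb}\le17\gamma^{1/2}.
\]
\end{theorem}

\begin{proof}
Fix unit vectors $\xi,\xi'\in M_l(L^2(\M))$, set $\varphi=\varphi_{\xi,\xi'}$, and let $p$ be the support of $\varphi$. We will construct a completely positive contraction $G_0\colon\N\to\M$ such that
\begin{equation}\label{local}
\vert\langle(G_0-E_0)(b)\xi,\xi'\rangle\vert\le8\gamma^{1/2}
\end{equation}
for each contraction $b\in M_l(\N)$. Since $\Vert1-E_0(1)\Vert=\delta\le\gamma^{1/2}$, the theorem then follows from Proposition~\ref{minimax}.

Let $\mathcal{W}$ be the set of all finite columns $W$ over $\M$, of any length, with $W^*W=p$. For $W\in\mathcal{W}$ of length $k$, consider the functional $B\mapsto\varphi(W^*E_0(B)W)$ on $M_k(\N)$, and let $c$ be the supremum of the norms of all these functionals. The choice $W=p$ shows that $1-\delta\le c\le1$. Given $\alpha>0$, choose $W\in\mathcal{W}$, of length $k$ say, and a contraction $v\in M_k(\N)$ with
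\begin{equation}\label{ext}
\varphi(W^*E_0(v)W)\ge c-\alpha.
\end{equation}
Take $Z\in M_{k,1}(\N)$ satisfying \eqref{lift} for $X=W$, and define a complete contraction $G_\alpha\colon\N\to p\M p$ by
\[
G_\alpha(b)=W^*E_0(vZbZ^*)W.
\]
Let $G_0$ be a point-weak* cluster point of $(G_\alpha)$ as $\alpha\to0$.

We claim that $G_0$ is completely positive. Fix $n$, and let $\psi$ be the tensor product of the normalized trace of $M_n$ and $\varphi$, which is a faithful state on $M_n(p\M p)$. Suppose that $\psi=f_1+f_2$ with $f_1,f_2\ge0$. Writing $f_i^{1/2}=u_i\psi^{1/2}$, we obtain $u_1,u_2\in M_n(p\M p)$ with
\[
f_i=\psi(u_i^*\cdot u_i),\qquad u_1^*u_1+u_2^*u_2=1_n\otimes p.
\]
With $W$ and $v$ as in \eqref{ext}, set $\widetilde W=1_n\otimes W$ and $\tilde v=1_n\otimes v$, and define
\[
g_i(B)=f_i\bigl(\widetilde W^*E_0(B)\widetilde W\bigr)\quad(B\in M_{nk}(\N)),
\qquad
R=\begin{pmatrix}\widetilde Wu_1\\ \widetilde Wu_2\end{pmatrix}.
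\]
Since $R^*R=1_n\otimes p$, the columns $R_1,\ldots,R_n$ of $R$ belong to $\mathcal{W}$. Consequently, the functional
\[
B\mapsto\psi(R^*E_0(B)R)=\frac1n\sum_{a=1}^n\varphi(R_a^*E_0(B)R_a)
\]
on $M_{2nk}(\N)$ has norm at most $c$. Its value at $\diag(B_1,B_2)$ is $g_1(B_1)+g_2(B_2)$, and so $\Vert g_1\Vert+\Vert g_2\Vert\le c$. On the other hand, \eqref{ext} gives $g_1(\tilde v)+g_2(\tilde v)\ge c-\alpha$. It follows that the functional $h=g_1(\tilde v\,\cdot)$ satisfies
\[
\Vert h\Vert\le1,\qquad\re h(1)\ge\Vert h\Vert-\alpha.
\]
If $0\le B\le1$, then testing $h$ on $1-B$ and on $1+itB$ $(t\in\mathbb{R})$ shows that $\re h(B)\ge-\alpha$ and $\vert\im h(B)\vert\le(2\alpha)^{1/2}$. For $b\in M_n(\N)$ with $0\le b\le1$, we take $B=(1_n\otimes Z)b(1_n\otimes Z)^*$, for which $h(B)=f_1(G_\alpha(b))$. In the limit, $f_1(G_0(b))\ge0$ whenever $0\le f_1\le\psi$. The positive multiples of such functionals are dense in the positive cone of $M_n(p\M p)_*$, because $\psi$ is faithful. Hence $G_0(b)\ge0$, as claimed.

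It remains to prove \eqref{local}. Consider the contractions
\[
A=\nu(Z)^*\nu(v)^*SW\colon L^2(\M)\to\K,\qquad a=W^*E_0(v)W\in p\M p.
\]
Replacing $E_0$ by $F$ and using \eqref{lift}, we obtain
\begin{equation}\label{ga}
\Vert G_\alpha-A^*\nu(\cdot)Sp\Vert_{\cb}\le3\gamma,\qquad\Vert A^*S-a\Vert\le3\gamma.
\end{equation}
For $\eta\in pL^2(\M)$, the second estimate gives
\[
\Vert(A-S)\eta\Vert^2\le2\re\langle(p-a)\eta,\eta\rangle+6\gamma\Vert\eta\Vert^2.
\]
We sum this over the entries of $\xi'$. Since $\sum_{i,j}\xi'_{ij}\xi_{ij}'^*\le4\varphi$, $\re(p-a)\ge0$, and $\varphi(a)\ge1-\delta-\alpha$, we get
\[
\Vert(A-S)\xi'\Vert^2\le8(\delta+\alpha)+6\gamma\le10\gamma+8\alpha.
\]
Together with the first estimate in \eqref{ga} and Proposition~\ref{lifts}(i), this yields
\[
\vert\langle(G_\alpha-E_0)(b)\xi,\xi'\rangle\vert\le4\gamma+(10\gamma+8\alpha)^{1/2}
\]
for each contraction $b\in M_l(\N)$. Letting $\alpha\to0$, we obtain \eqref{local}.
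\end{proof}

\section{Distance estimates}\label{s3}

\subsection{Completely positive maps}

Let $G\colon\N\to\M$ be a normal ucp map, and suppose that $\varphi$ and $\omega=\varphi\circ G$ are faithful normal states on $\M$ and $\N$, respectively. By \cite{AC,Pe}, there is a normal ucp map $\Psi_0\colon\M\to\N$, the Petz dual of $G$, such that
\begin{equation}\label{petz}
s_\omega(b,\Psi_0(x))=s_\varphi(G(b),x)\quad(b\in\N,\ x\in\M).
\end{equation}
Its use as an approximate inverse is familiar in quantum information theory; see \cite{BK} for matrix algebras and \cite{FH} for general von Neumann algebras. The latter paper assumes a small loss of relative entropy with respect to a reference state, whereas we require an estimate in the completely bounded norm. The integral formula in the next proof is of the type introduced in \cite{PW}.

\begin{theorem}\label{rec}
Let $\M$ and $\N$ be von Neumann algebras, let $G\colon\N\to\M$ be a normal ucp map, and let $\varepsilon>0$. Suppose that, for each $n$ and each contraction $h\in M_n(\M)$, there is $Z\in M_n(\N)$ with
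\begin{equation}\label{mult}
\Vert G(Z)-h\Vert\le\varepsilon,\quad G(Z^*Z)\le h^*h+\varepsilon,\quad G(ZZ^*)\le hh^*+\varepsilon.
\end{equation}
Then there is a normal ucp map $\Psi\colon\M\to\N$ with
\[
\Vert G\Psi-\id_\M\Vert_{\cb}\le C\varepsilon^{1/8}.
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\le1/36$. Fix unit vectors $\xi,\xi'\in M_l(L^2(\M))$, and set $\varphi=\varphi_{\xi,\xi'}$ and $\omega=\varphi\circ G$. By Proposition~\ref{minimax}, it suffices to find a completely positive contraction $\Psi_0\colon\M\to\N$ with
\begin{equation}\label{goal}
\vert\langle(G\Psi_0(X)-X)\xi,\xi'\rangle\vert\le C\varepsilon^{1/8}
\end{equation}
for each contraction $X\in M_l(\M)$.

Let $p$ and $q$ be the supports of $\varphi$ and $\omega$. Then $pG(b)p=pG(qbq)p$ for each $b\in\N$. Hence the map $pG(\cdot)p\colon q\N q\to p\M p$ is ucp and still satisfies \eqref{mult}, with $qZq$ in place of $Z$. A solution of \eqref{goal} for this map gives one for $G$ on composing it with $x\mapsto pxp$. So we may assume that $\varphi$ and $\omega$ are faithful. Let $\Psi_0$ be the Petz dual of $G$, and set $\Phi=G\Psi_0$. Taking $b=1$ in \eqref{petz}, we see that $\varphi\circ\Phi=\varphi$. We will verify \eqref{hyp}.

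Let $\varrho$ be a faithful state on $M_n$, and set $\psi=\varrho\otimes\varphi$ and $\chi=\varrho\otimes\omega$. The identity \eqref{petz} remains valid for $\psi$ and $\chi$, so that
\begin{equation}\label{form}
s_\psi(X-\Phi(X),Y)=s_\psi(X,Y)-s_\chi(\Psi_0(X),\Psi_0(Y)).
\end{equation}
For $X\in M_n(\M)$ and $\lambda>0$, define
\[
J^\psi_\lambda(X)=\sup_{h\in M_n(\M)}
\bigl\{2\re s_\psi(h^*,X)-\lambda\psi(h^*h)-\lambda^{-1}\psi(hh^*)\bigr\},
\]
and define $J_\lambda^\chi$ on $M_n(\N)$ likewise. Let $\Delta$ and $\sigma$ now refer to $\psi$, and let $\mu$ be the spectral measure of $\Delta$ at $X\psi^{1/2}$. With $\eta=h\psi^{1/2}$, the expression in braces is
\[
2\re\langle\Delta^{1/2}X\psi^{1/2},\eta\rangle-\lambda\Vert\eta\Vert^2-\lambda^{-1}\Vert\Delta^{1/2}\eta\Vert^2.
\]
It is largest at $\eta=\Delta^{1/2}(\lambda+\lambda^{-1}\Delta)^{-1}X\psi^{1/2}$. Since $\int e^{ius}(\cosh\pi s)^{-1}ds=(\cosh(u/2))^{-1}$, this vector is $h_\lambda\psi^{1/2}$, where
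\[
h_\lambda=\frac12\int_{\mathbb{R}}\lambda^{-2is}\sigma_s(X)\,\frac{ds}{\cosh\pi s},
\qquad\Vert h_\lambda\Vert\le\frac12\Vert X\Vert.
\]
We conclude that $J_\lambda^\psi(X)=\int t(\lambda+t/\lambda)^{-1}d\mu(t)$. Therefore
\begin{gather}
0\le J_\lambda^\psi(X)\le\min\{\lambda,\lambda^{-1}\}\Vert X\Vert^2,\label{j1}\\
\int_0^\infty J_\lambda^\psi(X)\,\frac{d\lambda}{\lambda}
=\frac\pi2\int t^{1/2}\,d\mu(t)=\frac\pi2\,s_\psi(X^*,X),\label{j2}
\end{gather}
and the same holds for $\chi$.

Let $X$ be a contraction. By \eqref{petz},
\[
J_\lambda^\chi(\Psi_0(X))=\sup_{Z}
\bigl\{2\re s_\psi(G(Z)^*,X)-\lambda\psi(G(Z^*Z))-\lambda^{-1}\psi(G(ZZ^*))\bigr\}.
\]
The Schwarz inequality shows that this is at most $J_\lambda^\psi(X)$. Taking for $Z$ the element given by \eqref{mult} for $h=h_\lambda$, we see that it is at least $J_\lambda^\psi(X)-\varepsilon(2+\lambda+\lambda^{-1})$. With $\Lambda=\max\{\lambda,\lambda^{-1}\}$, these bounds and \eqref{j1} give
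\[
0\le J_\lambda^\psi(X)-J_\lambda^\chi(\Psi_0(X))\le\min\{\Lambda^{-1},4\varepsilon\Lambda\}.
\]
The integral of the right side against $d\lambda/\lambda$ is at most $8\varepsilon^{1/2}$. From \eqref{form} and \eqref{j2} we deduce that
\[
0\le s_\psi(X^*-\Phi(X^*),X)\le6\varepsilon^{1/2}.
\]
In particular, the sesquilinear form $(X,Y)\mapsto s_\psi(X^*-\Phi(X^*),Y)$ is positive. The Cauchy--Schwarz inequality now gives \eqref{hyp}, with $6\varepsilon^{1/2}$ in place of $\varepsilon$, and Theorem~\ref{t11} gives \eqref{goal}.
\end{proof}

\begin{corollary}\label{channel}
Let $\M$ and $\N$ be von Neumann algebras, and let $G\colon\N\to\M$ be a normal ucp map whose preadjoint is a $\delta$-embedding. Then there is a normal ucp map $\Psi\colon\M\to\N$ with $\Vert G\Psi-\id_\M\Vert_{\cb}\le C\delta^{1/16}$.
\end{corollary}

\begin{proof}
We may assume that $\delta\le1/2$. Stinespring's theorem allows us to take $V=S$ in \eqref{lift0}, and then \eqref{mult} holds with $\varepsilon=2\gamma$.
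\end{proof}

Given a Hilbert space $\Hi$ and a vector state $\omega_0$ on $B(\Hi)$, we write $\kappa=\id\otimes\omega_0\colon\N\vt B(\Hi)\to\N$ for the corresponding slice map.

\begin{theorem}\label{exact}
Let $\M$ and $\N$ be von Neumann algebras, and let $G\colon\N\to\M$ and $\Psi\colon\M\to\N$ be normal ucp maps with $\Vert G\Psi-\id_\M\Vert_{\cb}\le\varepsilon\le1/8$. Then there exist a Hilbert space $\Hi$, a vector state $\omega_0$ on $B(\Hi)$, a normal $*$-homomorphism $\iota\colon\M\to\N\vt B(\Hi)$, not necessarily unital, and a normal ucp map $G'\colon\N\vt B(\Hi)\to\M$ such that
\[
G'\iota=\id_\M,\qquad\Vert G'-G\kappa\Vert_{\cb}\le6\varepsilon^{1/2}.
\]
\end{theorem}

\begin{proof}
We begin with the usual dilation of $\Psi$. The Stinespring space $\M\otimes_\Psi L^2(\N)$ has commuting normal actions of $\M$ on the left and of $\N$ on the right. It contains $L^2(\N)$ as a right submodule, and the orthogonal complement embeds in a multiple of $L^2(\N)$. Thus the Stinespring space is a right submodule of some $L^2(\N)\otimes\Hi$, with $L^2(\N)$ corresponding to a unit vector of $\Hi$. Extending the action of $\M$ by zero, we obtain a normal $*$-homomorphism $\iota\colon\M\to\N\vt B(\Hi)$ with $\kappa\iota=\Psi$.

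Let $\K=(\N\vt B(\Hi))\otimes_{G\kappa}L^2(\M)$, and let $V\colon L^2(\M)\to\K$ be the canonical isometry. Then $V$ is a right $\M$-module homomorphism and $V^*BV=G\kappa(B)$. Set $a=(2\varepsilon)^{1/2}\le1/2$. For a unitary $u\in M_n(\M)$ and a unit vector $\eta$, we have
\[
\Vert\iota(u)V\eta-Vu\eta\Vert^2\le2-2\re\langle G\Psi(u)\eta,u\eta\rangle\le a^2.
\]
By \eqref{halmos}, it follows that
\begin{equation}\label{near}
\Vert\iota(X)V-VX\Vert\le a
\end{equation}
for each contractive rectangular matrix $X$ over $\M$.

Let $\varphi$ be a normal state on $\M$ with support $p$. For each balanced family $(w_j,m_j)$ of $(p\M p,\varphi)$, consider the operator $\sum_j\iota(w_j)^*Vw_j$, and let $\mathcal{C}$ be the weak operator closure of the set of all these operators. The set $\mathcal{C}$ is compact, and it is convex because balanced families can be merged with scalar weights. Products of balanced families being balanced, $\mathcal{C}$ is invariant under all the maps $A\mapsto\sum_j\iota(w_j)^*Aw_j$. Each $A\in\mathcal{C}$ is a right module homomorphism with $A=\iota(p)Ap$, and \eqref{near}, applied to the row $(w_j^*)$, shows that $\Vert A-Vp\Vert\le a$. Further,
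\[
\sum_j\iota(w_j)^*Aw_j\varphi^{1/2}=\sum_j\iota(w_j)^*(A\varphi^{1/2})m_j.
\]
Hence $\mathcal{C}\varphi^{1/2}$ is a weakly compact convex subset of the Hilbert $p\M p$-bimodule $\iota(p)\K p$, invariant under all the contractions $P$ of Section~\ref{s1}. Its element of minimal norm, say $A_\varphi\varphi^{1/2}$, is fixed by each of them. By \eqref{energy},
\[
\iota(w_j)A_\varphi\varphi^{1/2}=(A_\varphi\varphi^{1/2})m_j=A_\varphi w_j\varphi^{1/2}.
\]
We deduce that $\iota(x)A_\varphi\varphi^{1/2}=A_\varphi x\varphi^{1/2}$ for each entire $x\in p\M p$, and then for each $x\in p\M p$ by normality. Since $\varphi^{1/2}\M$ is dense in $pL^2(\M)$ and $A_\varphi=A_\varphi p$, we obtain $\iota(x)A_\varphi=A_\varphi x$ for each $x\in p\M p$.

The supports of the normal states form a directed set increasing to $1$. Choose one state $\varphi$ for each support, and let $A$ be a weak operator cluster point of the resulting net $(A_\varphi)$. Then $A$ is a right module homomorphism and $\Vert A-V\Vert\le a$. The identity $\iota(x)A=Ax$ holds on the union of the corners $p\M p$, and hence on $\M$. Therefore $\vert A\vert$ is an invertible element of the centre of $\M$, and $A'=A\vert A\vert^{-1}$ is an isometry with the same intertwining properties and with $\Vert A'-V\Vert\le2a$. Define $G'(B)=A'^*BA'$. This operator commutes with the right action of $\M$, so it belongs to $\M$. The map $G'$ is normal and ucp, $G'\iota=\id_\M$, and $\Vert G'-G\kappa\Vert_{\cb}\le4a\le6\varepsilon^{1/2}$.
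\end{proof}

\subsection{Embeddings between preduals}

We can now prove the result announced in the introduction.

\begin{theorem}\label{main}
There exist constants $\delta_0,C>0$ with the following property. Let $\M$ and $\N$ be von Neumann algebras, let $0<\delta\le\delta_0$, and let $T\colon\M_*\to\N_*$ be a $\delta$-embedding.
\begin{enumerate}
\item[(i)] There is a linear map $L\colon\N_*\to\M_*$ with $LT=\id$ and
\[
\Vert L\Vert_{\cb}\le1+C\delta^{1/32}.
\]
In particular, $TL$ is a projection onto $T(\M_*)$ whose completely bounded norm is at most $1+C\delta^{1/32}$.
\item[(ii)] There exist a Hilbert space $\Hi$, a vector state $\omega_0$ on $B(\Hi)$, and a complete isometry $U\colon\M_*\to(\N\vt B(\Hi))_*$, with completely contractively complemented range, such that
\[
\Vert U-T(\cdot)\otimes\omega_0\Vert_{\cb}\le C\delta^{1/64}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation $E$, $e$, $E_0$, $F$, and $\gamma$ of Section~\ref{s2}, and take $G$ from Theorem~\ref{pos}. By Proposition~\ref{lifts}(i),
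\begin{equation}\label{gf}
\Vert G-F\Vert_{\cb}\le18\gamma^{1/2}.
\end{equation}
Let $h\in M_n(\M)$ be a contraction, and take $Z$ satisfying \eqref{lift} for $X=h$. Then $F(Z)$, $F(Z^*Z)$, and $F(ZZ^*)$ are within $4\gamma$ of $h$, $h^*h$, and $hh^*$, respectively. Thus $G$ satisfies \eqref{mult} with $\varepsilon=22\gamma^{1/2}\le C\delta^{1/4}$. Theorem~\ref{rec} provides a normal ucp map $\Psi\colon\M\to\N$ with
\begin{equation}\label{gpsi}
\Vert G\Psi-\id_\M\Vert_{\cb}\le C\delta^{1/32},
\end{equation}
and consequently $\Vert E_0\Psi-\id_\M\Vert_{\cb}\le C\delta^{1/32}$. We choose $\delta_0\le1/2$ so small that both bounds are at most $1/8$.

(i) The Neumann series shows that $E_0\Psi$ has a normal inverse of completely bounded norm at most $1+C\delta^{1/32}$. The map
\[
x\mapsto e\,\Psi\bigl((E_0\Psi)^{-1}(x)\bigr)
\]
is a normal right inverse of $E$ with the same bound. We take $L$ to be its preadjoint.

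(ii) Apply Theorem~\ref{exact} to \eqref{gpsi}, and let $\Hi_1$, $\kappa$, $\iota$, and $G'$ be the resulting space and maps. Set $\Hi=\mathbb{C}^2\otimes\Hi_1$, so that $\N\vt B(\Hi)=M_2(\N\vt B(\Hi_1))$, and let $\omega_0$ be the vector state whose slice map is $B\mapsto\kappa(B_{11})$. Consider the unitary
\[
u=\begin{pmatrix}e^*&(1-e^*e)^{1/2}\\(1-ee^*)^{1/2}&-e\end{pmatrix}\otimes1_{\Hi_1},
\]
and define $E'\colon\N\vt B(\Hi)\to\M$ by $E'(B)=G'((uB)_{11})$. This is a normal complete contraction, and the normal complete contraction $x\mapsto u^*\diag(\iota(x),0)$ is a right inverse for it. Hence the preadjoint $U$ of $E'$ is a complete isometry with a completely contractive left inverse.

We have
\[
\kappa((uB)_{11})=e^*\kappa(B_{11})+(1-e^*e)^{1/2}\kappa(B_{21}).
\]
By \eqref{gf} and Proposition~\ref{lifts}(i),
\[
\Vert G(e^*\,\cdot)-E\Vert_{\cb}\le19\gamma^{1/2},\qquad
\Vert G((1-e^*e)^{1/2}\,\cdot)\Vert_{\cb}\le19\gamma^{1/2}.
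\]
Since $\Vert G'-G\kappa\Vert_{\cb}\le C\delta^{1/64}$, the map $E'$ is within completely bounded distance $C\delta^{1/64}$ of $B\mapsto E(\kappa(B_{11}))$. The latter map is the adjoint of $T(\cdot)\otimes\omega_0$, and the proof is complete.
\end{proof}

\begin{corollary}
There is a constant $\lambda>1$ with the following property. Let $\M$ and $\N$ be von Neumann algebras, and suppose that $\M_*$ is at completely bounded Banach--Mazur distance less than $\lambda$ from a subspace of $\N_*$. Then $\M$ is $*$-isomorphic to the range of a normal conditional expectation on a corner of $\N\vt B(\Hi)$, for some Hilbert space $\Hi$.
\end{corollary}

\begin{proof}
Take $\lambda=(1-\delta_0)^{-1}$. After rescaling, there is a $\delta_0$-embedding of $\M_*$ into $\N_*$. With $\iota$ and $G'$ as in the preceding proof, $\iota$ is injective, and $\iota G'$ restricts to a normal conditional expectation from the corner determined by $\iota(1)$ onto $\iota(\M)$.
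\end{proof}

\end{document}
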